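\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\RR{{\mathbb R}}
\def\hh{{\mathfrak h}}
\def\HH{{\mathfrak H}}
\def\dd{{\mathfrak d}_{\alpha}}
\def\DD{{\mathfrak D}_{\alpha}}
\def\xx{{\mathbf x}}
\def\fin{\begin{flushright}{\it Q.E.D.}\end{flushright}}

\begin{document}

\title[A Short Construction of Bachelot's Dynamics]{A Short Construction of Bachelot's Dynamics in the Anti-de Sitter Universe $AdS^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachelot constructed a three-parameter family of dynamics for the gravitational waves in the Poincar\'e patch of $AdS^5$, in a Hilbert space that contains the massless graviton. We give a short self-contained proof of his theorem for the whole range of parameters. The transverse hamiltonian always has a negative eigenvalue. Once shifted by the lowest one, it equals $T^*T$ for an explicit operator $T$. This gives the self-adjointness, the lower bound and the form domain at once, without the theory of super-singular perturbations. Three clauses of the original statement, including the positive definiteness of the energy, are false as printed. We prove corrected versions of them and show that the corrections are necessary.
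\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e patch of $AdS^5$ is the manifold $\RR_t\times\RR^3_{\xx}\times]0,\infty[_z$ with the metric $z^{-2}(dt^2-d\xx^2-dz^2)$. A gravitational wave, multiplied by $z^{-\frac32}$, becomes a solution of
\begin{equation}
\left(\partial_t^2-\Delta_{\xx}+P_2\right)\Phi=0,\qquad P_2:=-\partial_z^2+\frac{15}{4z^2}.
\label{eq}
\end{equation}
Although the boundary $z=0$ is time-like, the $L^2$ theory leaves no choice of boundary condition (\cite{ishi}, \cite{braneg}), and it excludes the massless graviton $\phi(t,\xx)z^{-\frac32}$. Bachelot \cite{bach} (see also \cite{cras}) found other dynamics by changing the Hilbert space. His fields behave near $z=0$ like
$$
\phi_2(t,\xx)z^{-\frac32}+\phi_1(t,\xx)z^{\frac12}+\phi_0(t,\xx)z^{\frac52}\log z+\phi_{-1}(t,\xx)z^{\frac52},
$$
and they obey the constraint
\begin{equation}
\phi_{-1}+\alpha_0\phi_0+\alpha_1\phi_1+\alpha_2\phi_2=0.
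\label{bc}
\end{equation}
To state his hypothesis on $\alpha=(\alpha_0,\alpha_1,\alpha_2)\in\RR^3$, we write $\gamma$ for Euler's constant and put
$$
H(s):=\alpha_0+\frac{\alpha_1}{s}-\frac{\alpha_2}{s^2}+\frac12\log s+\gamma-\frac34,\qquad s_{\pm}:=\alpha_1\pm\sqrt{\alpha_1^2-4\alpha_2}.
$$
We call $\alpha$ {\it admissible} if $H(s_+)<0$ and one of the following three conditions holds:
$$
\alpha_2<0;\qquad \alpha_2=0<\alpha_1;\qquad \alpha_1>0,\;\;0<4\alpha_2<\alpha_1^2,\;\;H(s_-)>0.
$$

The main result of \cite{bach}, Theorem 4.1, says that each admissible $\alpha$ defines a well-posed dynamics with a conserved energy of third order, and that these dynamics are non trivial and pairwise different. Its proof, the only one we know, starts from Kurasov's self-adjointness theorem for super-singular perturbations \cite{kurasov} (see also \cite{dks}, \cite{jursenas}). It then computes a triple resolvent kernel, converts between several systems of coordinates, establishes a coercivity estimate, and treats three Cauchy problems, in dimensions $1+6$, $1+1$ and $1+4$, the first two with bounds uniform in a mass parameter. The present paper has two aims.\\

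{\it (i)} We prove the theorem without any of these steps. Besides elementary Fourier and functional analysis, we use only the spectral theorem, von Neumann's theorem on $T^*T$, and the series of the Bessel function $K_2$.\\

{\it (ii)} We correct three clauses of the statement. (We refer throughout to the arXiv version of December 2011.) First, a constant is missing in the equation for the masses of the modes $\sqrt zK_2(mz)$. Secondly, on test data $(\Phi_0,\Phi_1)$ the energy is equivalent to the squared norm only after $\Vert\Phi_0\Vert^2_{L^2}$ is added. Thirdly, no conserved energy is positive definite, because growing modes exist for every admissible $\alpha$. What survives is that a second conserved energy of the same shape is non-negative when $\alpha_2\leq0$, and this covers all the parameters for which positivity is claimed in \cite{bach}. Every other clause is proved as stated there, or in a stronger form.\\

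The idea is as follows. For $\mu<0$ let $w_\mu$ be the decaying solution of $P_2w=\mu w$. Admissibility provides $\mu_0<\mu_1<\mu_2<0$ such that the left side of (\ref{bc}) is zero on $w_{\mu_0}$, positive on $w_{\mu_1}$ and negative on $w_{\mu_2}$. The Hilbert space is the sum of a Sobolev space and of the lines spanned by $w_{\mu_1}$ and $w_{\mu_2}$, so $P_2$ has an obvious diagonal realization $B\geq\mu_1$. We extend $(B-\mu_0)^{\frac12}$ to an operator $T$ by setting $Tw_{\mu_0}=0$. One partial fraction decomposition then shows that
$$
T^*T+\mu_0\;\text{ is the operator }P_2\text{ with the constraint (\ref{bc}).}
$$
After this, the Cauchy problem is solved once, directly in $AdS^5$, by the functional calculus.\\

Extending a form by zero on a deficiency space is the classical description of the Krein--von Neumann extension (\cite{krein}, \cite{alonso}). Our contribution is to notice that it applies here. The spaces and the passage to $\RR^6$ are those of \cite{bach}. The scalar product is Kurasov's, with the weights that Bachelot selected by a study of the sign of $H$, and the partial fraction identity is standard in Kurasov's model (\cite{kurasov}, \cite{jursenas}). The proof that the dynamics are non trivial and different is a condensed form of Bachelot's argument. No result of these papers is assumed.

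\section{Functional framework on the half-line}

Differential operators act in the sense of distributions on $z>0$. We put $\mathcal C:=C_0^{\infty}(]0,\infty[)$ and
$$
P_1:=\frac{d}{dz}-\frac{5}{2z},\qquad P_3:=P_1P_2,\qquad P_4:=P_2^2,
$$
and we note that $P_2=P_1^*P_1$. For $1\leq k\leq4$, ${\bf h}^k$ is the closure of $\mathcal C$ for the norm $(\Vert\psi\Vert^2_{L^2}+\Vert P_k\psi\Vert_{L^2}^2)^{\frac12}$. We fix $\chi\in C_0^{\infty}(\RR)$ equal to $1$ near $0$, and set
$$
e_{-1}:=\chi z^{\frac52},\quad e_0:=\chi z^{\frac52}\log z,\quad e_1:=\chi z^{\frac12},\quad e_2:=\chi z^{-\frac32}.
$$
Modulo $\mathcal C$ we have
\begin{equation}
P_2e_{-1}\equiv0,\quad P_2e_0\equiv-4e_1,\quad P_2e_1\equiv4e_2,\quad P_2e_2\equiv0.
\label{chain}
\end{equation}
The spaces of \cite{bach} are
\begin{equation}
\begin{split}
\hh_k&:={\bf h}^{k+2}\oplus\CC e_1\oplus\CC e_2,\qquad k=-1,0,\\
\hh_1&:={\bf h}^3\oplus\CC e_0\oplus\CC e_1\oplus\CC e_2,\\
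\hh_2&:={\bf h}^4\oplus\CC e_{-1}\oplus\CC e_0\oplus\CC e_1\oplus\CC e_2.
\end{split}
\label{spaces}
\end{equation}
To $\psi$ we associate the radial function $u_{\psi}(Z):=|Z|^{-\frac52}\psi(|Z|)$ on $\RR^6$. Then $\Vert u_\psi\Vert^2_{L^2}=\pi^3\Vert\psi\Vert^2_{L^2}$, and $P_1$, $P_2$ become $\partial_{|Z|}$, $-\Delta_Z$. Let $X^k$ be the Hilbert space of the $\psi$ such that $u_\psi\in H^k(\RR^6)$. We write $\hat u(\zeta)=\int e^{-iZ\cdot\zeta}u(Z)dZ$.

\begin{Lemma}
\label{lemsob}
We have ${\bf h}^k=X^k$ for $k\leq3$, and ${\bf h}^4=\{\psi\in X^4;\;u_\psi(0)=0\}$. The sums (\ref{spaces}) are direct, and $\hh_2\subset\hh_1\subset\hh_0\subset\hh_{-1}$.
\end{Lemma}

{\it Proof of Lemma \ref{lemsob}.} The norms of ${\bf h}^k$ and $X^k$ are equivalent on $\mathcal C$. A continuous linear form on $X^k$ is given by a radial distribution in $H^{-k}(\RR^6)$. If the form vanishes on $\mathcal C$, this distribution is supported at $0$. Its Fourier transform is then a polynomial $p$ with $\int|p|^2(1+|\zeta|^2)^{-k}d\zeta<\infty$, so $p=0$ if $k\leq3$, and $p$ is constant if $k=4$. As $H^4(\RR^6)\subset C^0(\RR^6)$, this identifies the closure of $\mathcal C$.

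Near $0$, the functions $e_{-1},e_0,e_1,e_2$ correspond to $1$, $\log|Z|$, $|Z|^{-2}$, $|Z|^{-4}$. Since $|Z|^{-a}\in L^2_{loc}(\RR^6)$ iff $a<3$, we get
$$
e_{-1}\in X^4\setminus{\bf h}^4,\quad e_0\in X^2\setminus X^3,\quad e_1\in L^2\setminus X^1,\quad e_2\notin L^2,
$$
and the other assertions follow.
\fin

We give $\hh_k$ the norm of the direct sum, and denote by $v_j(\psi)$ the coefficient of $e_j$ in $\psi$. By (\ref{chain}), $P_2$ is bounded from $\hh_k$ to $\hh_{k-2}$ for $k=1,2$. The boundary condition is described by
$$
\ell:=v_{-1}+\alpha_0v_0+\alpha_1v_1+\alpha_2v_2,\qquad\dd:=\{\psi\in\hh_2;\;\ell(\psi)=0\}.
$$
For $\psi\in X^4$ we have $\ell(\psi)=u_\psi(0)$. Since $(1-\chi)z^{-\frac32}\in{\bf h}^4$, we also have $z^{-\frac32}\in\hh_2$ and $\ell(z^{-\frac32})=\alpha_2$.

For $\mu=-m^2$, $m>0$, the modified Bessel equation shows that
$$
w_\mu(z):=\frac{m^2}{2}\sqrt z\,K_2(mz)\quad\text{satisfies}\quad P_2w_\mu=\mu w_\mu.
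$$

\begin{Lemma}
\label{lemw}
The function $w_\mu$ belongs to $\hh_2$, and
\begin{equation}
\ell(w_\mu)=-\frac{\mu^2}{16}H\left(-\frac{\mu}{4}\right),\qquad\hat u_{w_\mu}(\zeta)=\frac{4\pi^3}{|\zeta|^2-\mu}.
\label{lw}
\end{equation}
If $\mu,\mu',\mu''<0$ are distinct and $W:=\CC w_{\mu'}\oplus\CC w_{\mu''}$, we have the topological direct sums
\begin{equation}
\hh_0=X^2\oplus W,\qquad\hh_1=X^3\oplus W\oplus\CC w_\mu,\qquad\hh_2=X^4\oplus W\oplus\CC w_\mu.
\label{dec}
\end{equation}
\end{Lemma}

{\it Proof of Lemma \ref{lemw}.} By \cite[10.31.1 and \S10.40]{nist}, $K_2$ and its derivatives decay exponentially at infinity, and
$$
K_2(y)=\frac{2}{y^2}-\frac12-\frac{y^2}{8}\left(\log\frac y2+\gamma-\frac34\right)+y^4\left(F_1(y^2)+F_2(y^2)\log y\right)
$$
with $F_1$, $F_2$ entire. Hence $w_\mu=\psi+\sum v_je_j$ with
$$
v_2=1,\quad v_1=\frac{\mu}{4},\quad v_0=-\frac{\mu^2}{16},\quad v_{-1}=-\frac{\mu^2}{16}\left(\log\frac m2+\gamma-\frac34\right),
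$$
where $u_\psi=|Z|^2(a+b\log|Z|)$ near $0$, with $a$, $b$ smooth. The derivatives of $u_\psi$ of order at most $4$ are $O(|Z|^{-2})$ near $0$, and $u_\psi(0)=0$. So $\psi\in{\bf h}^4$, and we obtain the value of $\ell(w_\mu)$. The integrable function $u_{w_\mu}$ has the leading term $|Z|^{-4}$ and the sphere $S^5$ has area $\pi^3$, so Green's formula gives $(-\Delta-\mu)u_{w_\mu}=4\pi^3\delta_0$. This proves (\ref{lw}).

Finally, $X^2$ is the kernel of $(v_2,v_1)$ in $\hh_0$, while $X^3$ and $X^4$ are the kernels of $(v_2,v_1,v_0)$ in $\hh_1$ and $\hh_2$. Since $(v_2,4v_1,-16v_0)(w_\mu)=(1,\mu,\mu^2)$, the invertibility of Vandermonde matrices gives (\ref{dec}).
\fin

\begin{Lemma}
\label{lemsign}
If $\alpha$ is admissible, there exist $\mu_0<\mu_1<\mu_2<0$ such that
\begin{equation}
\ell(w_{\mu_0})=0,\qquad\ell(w_{\mu_1})>0>\ell(w_{\mu_2}).
\label{sign}
\end{equation}
If moreover $\alpha_2\leq0$, then $\mu\mapsto\ell(w_\mu)$ has exactly one other zero $\mu_*<0$, and $\mu_0<\mu_*$.
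\end{Lemma}

{\it Proof of Lemma \ref{lemsign}.} We have $2s^3H'(s)=(s-s_-)(s-s_+)$ and $s_+>0$. On $[s_+,\infty[$, $H$ increases from $H(s_+)<0$ to $+\infty$, so it has a unique zero $s_0$ there. If $\alpha_2\leq0$, then $s_-\leq0$ and $H$ decreases on $]0,s_+]$ from $+\infty$ to $H(s_+)$, so it has exactly one more zero. If $\alpha_2>0$, then $0<s_-<s_+$ and $H(s_-)>0$. In both cases $H(s_2)>0$ for some $s_2\in]0,s_+[$. By (\ref{lw}) we can take $(\mu_0,\mu_1,\mu_2)=-4(s_0,s_+,s_2)$.
\fin

\section{The Bessel operator as a Krein--von Neumann extension}

From now on $\alpha$ is admissible and $\mu_0,\mu_1,\mu_2$ are given by Lemma \ref{lemsign}. We put
$$
w_j:=w_{\mu_j},\qquad W:=\CC w_1\oplus\CC w_2,\qquad Q(\lambda):=(\lambda-\mu_1)(\lambda-\mu_2).
$$
By (\ref{sign}), the weights $\beta_j:=-4Q'(\mu_j)\ell(w_j)$, $j=1,2$, are positive. We therefore define an equivalent Hilbert norm on $\hh_0=X^2\oplus W$ by
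\begin{equation}
\Vert f+a_1w_1+a_2w_2\Vert_0^2:=\frac{1}{\pi^3(2\pi)^6}\int_{\RR^6}Q(|\zeta|^2)|\hat u_f(\zeta)|^2d\zeta+\sum_{j=1}^2\beta_j|a_j|^2.
\label{norm}
\end{equation}
Up to the factor $\pi^3$, this is the norm $\Vert\cdot\Vert_0$ of \cite{bach}. It satisfies
\begin{equation}
\langle\psi,g\rangle_0=\int_0^\infty\psi\,\overline{Q(P_2)g}\,dz,\qquad\psi\in\hh_0,\;g\in\mathcal C.
\label{local}
\end{equation}
Indeed this is Plancherel's formula if $\psi\in X^2$, and both sides vanish if $\psi\in W$.

\begin{Proposition}
\label{prop}
The operator $A:=P_2$ with domain $\dd$ is self-adjoint in $(\hh_0,\Vert\cdot\Vert_0)$, and $A\geq\mu_0$. The domain of $(A-\mu_0)^{\frac12}$ is $\hh_1$. The graph norms of $(A-\mu_0)^{\frac12}$ and $A$ are equivalent to the norms of $\hh_1$ and $\hh_2$ respectively. A number $\mu<0$ is in the spectrum of $A$ iff $\ell(w_\mu)=0$.
\end{Proposition}

{\it Proof of Proposition \ref{prop}.} Let $B$ be $P_2$ with domain $X^4\oplus W$. It is the orthogonal sum of the Fourier multiplier $|\zeta|^2$ on $X^2$ and of the scalars $\mu_1$, $\mu_2$. Hence $B$ is self-adjoint, $B\geq\mu_1>\mu_0$, and $(B-\mu_0)^{\frac12}$ is an isomorphism from $V:=X^3\oplus W$ onto $\hh_0$. We claim that
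\begin{equation}
\langle(B-\mu_0)f,w_0\rangle_0=4Q(\mu_0)\,\ell(f),\qquad f\in Dom(B).
\label{green}
\end{equation}
We start from the partial fraction decomposition
$$
\frac{1}{\lambda-\mu_0}=\frac{Q(\mu_0)}{(\lambda-\mu_0)Q(\lambda)}+\sum_{j=1}^2\frac{b_j}{\lambda-\mu_j},\qquad b_j:=-\frac{Q(\mu_0)}{(\mu_j-\mu_0)Q'(\mu_j)}.
$$
With $\lambda=|\zeta|^2$ and (\ref{lw}), it says that
$$
w_0=r+b_1w_1+b_2w_2,\qquad r\in X^2,\qquad\hat u_r=\frac{4\pi^3Q(\mu_0)}{(|\zeta|^2-\mu_0)Q(|\zeta|^2)}.
$$
If $f\in X^4$, the left side of (\ref{green}) is thus $4Q(\mu_0)(2\pi)^{-6}\int\hat u_f\,d\zeta=4Q(\mu_0)u_f(0)$. If $f=w_j$, it is $(\mu_j-\mu_0)\beta_jb_j=4Q(\mu_0)\ell(w_j)$. The claim is proved.

By (\ref{dec}) we have $\hh_1=V\oplus\CC w_0$ and $\hh_2=Dom(B)\oplus\CC w_0$. We define $T$ on the dense subspace $\hh_1$ of $\hh_0$ by
$$
T(f+cw_0):=(B-\mu_0)^{\frac12}f,\qquad f\in V,\;c\in\CC.
$$
For $\psi=f+cw_0$, $\Vert T\psi\Vert_0$ is equivalent to $\Vert f\Vert_V$, and $|c|\,\Vert w_0\Vert_0\leq\Vert\psi\Vert_0+\Vert f\Vert_0$. So the graph norm of $T$ is equivalent to the norm of $\hh_1$, and $T$ is closed. Von Neumann's theorem \cite[Theorems X.25 and VIII.32]{rs} states that for a closed densely defined $T$, the operator $T^*T$ is self-adjoint and non-negative, and that its square root has the same domain and the same graph norm as $T$.

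It remains to identify $T^*T$. Given $\psi=f+cw_0\in\hh_1$ and $g\in\hh_0$, the relation $T^*T\psi=g$ means that
$$
\langle T\psi,T\psi'\rangle_0=\langle g,\psi'\rangle_0\quad\text{for all }\psi'\in V\text{ and for }\psi'=w_0.
$$
The condition for $\psi'\in V$ says that $f\in Dom(B)$ and $g=(B-\mu_0)f$, that is, $\psi\in\hh_2$ and $g=(P_2-\mu_0)\psi$. The condition for $\psi'=w_0$ says that $\langle g,w_0\rangle_0=0$. By (\ref{green}) this means $\ell(f)=0$, which is $\ell(\psi)=0$ because $\ell(w_0)=0$. Therefore
$$
A=T^*T+\mu_0.
$$
Since $A-\mu_0+1$ is a continuous bijection from $\dd$ onto $\hh_0$, the graph norm of $A$ is equivalent to the norm of $\hh_2$.

Finally, for any $\mu<0$, (\ref{dec}) with $\mu',\mu''\neq\mu$ shows that $P_2-\mu$ maps $\hh_2$ onto $\hh_0$ with kernel $\CC w_\mu$. Its restriction to $\dd=\ker\ell$ is thus bijective iff $\ell(w_\mu)\neq0$.
\fin

\section{The dynamics in $AdS^5$}

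As in \cite{bach}, we equip $\hh_0$ with the norm (\ref{norm}) and introduce, with their natural norms,
\begin{gather*}
\HH_0:=L^2(\RR^3_\xx;\hh_0),\qquad\HH_k:=\left\{\Phi\in L^2(\RR^3_\xx;\hh_k);\;\nabla_\xx\Phi\in\HH_{k-1}\right\},\;\;k=1,2,\\
\DD:=\HH_2\cap L^2(\RR^3_\xx;\dd).
\end{gather*}
Thus $\DD$ is the subspace of $\HH_2$ on which the coefficients $\phi_j:=v_j(\Phi)$ satisfy (\ref{bc}). The space $\HH_{-1}$ is not defined in \cite{bach}; we take the next term of the scale,
$$
\HH_{-1}:=L^2(\RR^3_\xx;\hh_{-1})+H^{-1}(\RR^3_\xx;\hh_0).
$$
We put $\mathcal T:=C_0^\infty(\RR^3\times]0,\infty[)$, $\Box:=\partial_t^2-\Delta_\xx$ and $\kappa:=\sqrt{-\mu_0}$. A {\it conserved energy} is a continuous hermitian form on $\HH_1\oplus\HH_0$ whose value at $(\Phi(t),\partial_t\Phi(t))$ is constant for each of the solutions below.

\begin{Theorem}
\label{main}
Let $\alpha$ be admissible.

{\rm(1)} For all $\Phi_0\in\HH_1$, $\Phi_1\in\HH_0$, equation (\ref{eq}) has a unique solution
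\begin{equation}
\Phi_\alpha\in C^0(\RR_t;\HH_1)\cap C^1(\RR_t;\HH_0)\cap C^2(\RR_t;\HH_{-1})\cap\mathcal D'(\RR_t;\DD)
\label{weak}
\end{equation}
with $\Phi_\alpha(0)=\Phi_0$, $\partial_t\Phi_\alpha(0)=\Phi_1$. With $C$ independent of the data, we have for all $t\in\RR$ and $\Theta\in C_0^\infty(\RR)$
\begin{gather}
\Vert\Phi_\alpha(t)\Vert_{\HH_1}+\Vert\partial_t\Phi_\alpha(t)\Vert_{\HH_0}\leq C\left(\Vert\Phi_0\Vert_{\HH_1}+\Vert\Phi_1\Vert_{\HH_0}\right)e^{\kappa|t|},
\label{est1}\\
\Big\Vert\int\Theta\Phi_\alpha dt\Big\Vert_{\HH_2}\leq C\left(\Vert\Phi_0\Vert_{\HH_1}+\Vert\Phi_1\Vert_{\HH_0}\right)\int\left(|\Theta|+|\Theta''|\right)e^{\kappa|t|}dt.
\label{est2}
\end{gather}

{\rm(2)} If $\Phi_0\in\DD$ and $\Phi_1\in\HH_1$, then
\begin{gather}
\Phi_\alpha\in C^0(\RR_t;\DD)\cap C^1(\RR_t;\HH_1)\cap C^2(\RR_t;\HH_0),
\label{strong}\\
\Vert\Phi_\alpha(t)\Vert_{\HH_2}+\Vert\partial_t\Phi_\alpha(t)\Vert_{\HH_1}\leq C\left(\Vert\Phi_0\Vert_{\HH_2}+\Vert\Phi_1\Vert_{\HH_1}\right)e^{\kappa|t|}.
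\label{est3}
\end{gather}

{\rm(3)} If $\Phi_0,\Phi_1\in\mathcal T$ are not both zero, then $\phi_2\neq0$, so $\Phi_\alpha$ is not the Friedrichs solution of the $L^2$ theory. Moreover $\Phi_\alpha\neq\Phi_{\alpha'}$ for every admissible $\alpha'\neq\alpha$.

{\rm(4)} There is a conserved energy $\EE_\alpha$ whose value for $\Phi_0,\Phi_1\in\mathcal T$ is
\begin{equation}
\begin{split}
&\Vert P_1P_2\Phi_0\Vert^2_{L^2}-(\nu_1+\nu_2)\Vert P_2\Phi_0\Vert^2_{L^2}+\nu_1\nu_2\Vert P_1\Phi_0\Vert^2_{L^2}\\
&+\Vert\nabla_\xx P_2\Phi_0\Vert^2_{L^2}-(\nu_1+\nu_2)\Vert\nabla_\xx P_1\Phi_0\Vert^2_{L^2}+\nu_1\nu_2\Vert\nabla_\xx\Phi_0\Vert^2_{L^2}\\
&+\Vert P_2\Phi_1\Vert^2_{L^2}-(\nu_1+\nu_2)\Vert P_1\Phi_1\Vert^2_{L^2}+\nu_1\nu_2\Vert\Phi_1\Vert^2_{L^2}
\end{split}
\label{ener}
\end{equation}
with $(\nu_1,\nu_2)=(\mu_1,\mu_2)$. On $\mathcal T\oplus\mathcal T$ it is positive definite, and $\EE_\alpha(\Phi_0,\Phi_1)+\Vert\Phi_0\Vert^2_{L^2}$ is equivalent to $\Vert\Phi_0\Vert^2_{\HH_1}+\Vert\Phi_1\Vert^2_{\HH_0}$ there.

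{\rm(5)} Let $M>\kappa$. For data whose Fourier transforms in $\xx$ vanish for $|\xi|\leq M$, the estimates (\ref{est1}), (\ref{est2}), (\ref{est3}) hold with $0$ in place of $\kappa$, and $\EE_\alpha(\Phi_0,\Phi_1)>0$ unless the data are zero.

{\rm(6)} Let $m>0$ be such that $x=m^2$ solves
\begin{equation}
\log x+2\alpha_0+\frac{8\alpha_1}{x}-\frac{32\alpha_2}{x^2}=2\log2+\frac32-2\gamma;
\label{mass}
\end{equation}
$m=\kappa$ is always such a number. If $\phi\in C^0(\RR_t;H^2(\RR^3))\cap C^1(\RR_t;H^1(\RR^3))$ and $\Box\phi=m^2\phi$, then $\phi(t,\xx)\sqrt zK_2(mz)$ satisfies (\ref{eq}) and (\ref{strong}).

If $\alpha_2=0$, $\phi\in C^0(\RR_t;H^2(\RR^3))$ and $\Box\phi=0$, then the massless graviton $\Phi_G:=\phi(t,\xx)z^{-\frac32}$ satisfies (\ref{eq}) and (\ref{strong}), and
$$
\EE_\alpha(\Phi_G,\partial_t\Phi_G)=\Vert z^{-\frac32}\Vert_0^2\int_{\RR^3}|\nabla_{t,\xx}\phi|^2d\xx.
$$

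{\rm(7)} If $\alpha_2\leq0$, there is a conserved energy $\EE^+_\alpha$ that is non-negative on $\HH_1\oplus\HH_0$ and is given on $\mathcal T\oplus\mathcal T$ by (\ref{ener}) with $(\nu_1,\nu_2)=(\mu_0,\mu_*)$. When $\alpha_2=0$, it is a positive multiple of $\EE_\alpha$ on the massless gravitons.
\end{Theorem}

{\it Proof of Theorem \ref{main}.} By the spectral theorem, $\hh_0$ is unitarily equivalent to a space $L^2(Y)$ in which $A$ is the multiplication by a function $\lambda\geq-\kappa^2$, with values in the spectrum of $A$. Together with the Fourier transform in $\xx$, this gives a unitary map $\Phi\mapsto\tilde\Phi$ from $\HH_0$ onto $L^2(\RR^3_\xi\times Y)$. We put
$$
\sigma:=\lambda+|\xi|^2,\qquad a:=1+\kappa^2+\lambda\geq1,\qquad\omega:=a+|\xi|^2.
$$
By Proposition \ref{prop}, $\HH_1$ and $\DD$ become, with equivalent norms, the $L^2$ spaces with the weights $\omega$ and $a^2+|\xi|^2\omega$. The latter weight is comparable to $\omega^2$. On $\DD$, the operator $L:=P_2-\Delta_\xx$ becomes the multiplication by $\sigma$.\\

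{\it The Cauchy problem.} We define $\Phi=\Phi_\alpha$ by
\begin{equation}
\tilde\Phi(t):=\cos(t\sqrt\sigma)\,\tilde\Phi_0+\frac{\sin(t\sqrt\sigma)}{\sqrt\sigma}\,\tilde\Phi_1.
\label{sol}
\end{equation}
Both multipliers are entire functions of $\sigma$. Since $\sigma\geq-\kappa^2$ and $\kappa>0$, we have
\begin{equation}
|\cos(t\sqrt\sigma)|+\omega^{\frac12}\left|\frac{\sin(t\sqrt\sigma)}{\sqrt\sigma}\right|\leq Ce^{\kappa|t|},\qquad|\sigma|\leq C\omega.
\label{mult}
\end{equation}
With dominated convergence, this gives $\Phi\in C^0(\RR;\HH_1)\cap C^1(\RR;\HH_0)$, the estimate (\ref{est1}), and assertion (2). Let $\Phi_\Theta:=\int\Theta\Phi\,dt$. Two integrations by parts in (\ref{sol}) give
\begin{equation}
\sigma\tilde\Phi_\Theta=-\tilde\Phi_{\Theta''}.
\label{dist}
\end{equation}
As $\omega=1+\kappa^2+\sigma$, we deduce that $\Phi_\Theta\in\DD$, that (\ref{est2}) holds, and that $\Phi$ solves (\ref{eq}). Since $L$ is bounded from $\HH_1$ to $\HH_{-1}$, the equation gives $\Phi\in C^2(\RR;\HH_{-1})$.

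Conversely, a solution in the class (\ref{weak}) satisfies $\Phi_\Theta\in\DD$ and $L\Phi_\Theta=-\Phi_{\Theta''}$, hence (\ref{dist}). For each $n$, ${\bf 1}_{\{\sigma\leq n\}}\tilde\Phi$ then solves $y''+\sigma y=0$ in $L^2(\{\sigma\leq n\})$. This is an ordinary differential equation with a bounded coefficient, so $\Phi$ is given by (\ref{sol}). Assertion (1) is proved.\\

{\it The energies.} Given $\nu_1<\nu_2<0$, let $R(\lambda):=(\lambda-\nu_1)(\lambda-\nu_2)$ and $\rho:=R/Q$. By (\ref{sign}) and Proposition \ref{prop}, $\rho$ is bounded on the spectrum of $A$. Hence
\begin{equation}
\EE^R(\Phi_0,\Phi_1):=\int_{\RR^3\times Y}\rho(\lambda)\left(\sigma|\tilde\Phi_0|^2+|\tilde\Phi_1|^2\right)
\label{ER}
\end{equation}
is continuous on $\HH_1\oplus\HH_0$. It is conserved, because (\ref{sol}) conserves the integrand. For $f,g\in\mathcal C$ we have $Q(P_2)\rho(A)f=R(P_2)f$, so (\ref{local}) gives $\langle\rho(A)f,g\rangle_0=\langle R(P_2)f,g\rangle_{L^2}$. Thus on $\mathcal T\oplus\mathcal T$
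$$
\EE^R(\Phi_0,\Phi_1)=\langle R(P_2)L\Phi_0,\Phi_0\rangle_{L^2}+\langle R(P_2)\Phi_1,\Phi_1\rangle_{L^2},
$$
which is (\ref{ener}) since $P_2=P_1^*P_1$.

We take $\EE_\alpha:=\EE^Q$, for which $\rho=1$. All the coefficients in (\ref{ener}) are positive. Its last two lines are $\Vert\nabla_\xx\Phi_0\Vert_{\HH_0}^2+\Vert\Phi_1\Vert_{\HH_0}^2$, and its first line plus $\Vert\Phi_0\Vert^2_{L^2}$ is equivalent to the squared norm of $\Phi_0$ in $L^2(\RR^3;{\bf h}^3)$. This proves (4).

For $|\xi|\geq M>\kappa$ we have $\sigma\geq M^2-\kappa^2$, hence $\sigma\geq c\,\omega$ with $c>0$. On this set (\ref{mult}) holds without the exponential, and (5) follows.

If $\alpha_2\leq0$, the negative spectrum of $A$ is $\{\mu_0,\mu_*\}$. We take $\EE^+_\alpha:=\EE^R$ with $(\nu_1,\nu_2)=(\mu_0,\mu_*)$. Then $\rho(\lambda)=0$ where $\lambda<0$, while $\rho(\lambda)>0$ and $\sigma\geq0$ where $\lambda\geq0$. So $\EE^+_\alpha\geq0$.\\

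{\it The modes.} Let $\psi\in\dd$ satisfy $P_2\psi=-m^2\psi$ with $m\geq0$, and let $\phi\in C^0(\RR;H^2)\cap C^1(\RR;H^1)$ solve $\Box\phi=m^2\phi$. Then $\phi\in C^2(\RR;L^2)$, the product $\phi\psi$ satisfies (\ref{eq}) and (\ref{strong}), and (\ref{ER}) gives
\begin{equation}
\EE^R(\phi\psi,\partial_t\phi\,\psi)=\rho(-m^2)\Vert\psi\Vert_0^2\int_{\RR^3}\left(|\nabla_{t,\xx}\phi|^2-m^2|\phi|^2\right)d\xx.
\label{mode}
\end{equation}
Equation (\ref{mass}) is $H(x/4)=0$, so by (\ref{lw}) it holds iff $\sqrt zK_2(mz)\in\dd$. Likewise $z^{-\frac32}\in\dd$ iff $\alpha_2=0$.

For the graviton we must still deduce $\phi\in C^1(\RR;H^1)$ from $\phi\in C^0(\RR;H^2)$. The equation gives $\phi\in C^2(\RR;L^2)$ and
$$
|\xi|\sin(t|\xi|)\,\partial_t\hat\phi(0)=|\xi|^2\left(\hat\phi(t)-\cos(t|\xi|)\hat\phi(0)\right).
$$
The right side is bounded in $L^2$ for $t\in[0,1]$, and $\int_0^1\sin^2(t|\xi|)dt\geq\frac14$ for $|\xi|\geq1$. Hence $\partial_t\phi(0)\in H^1$, which suffices. This completes (6) and (7).\\

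{\it The dynamics are non trivial and different.} Let $\Phi_0,\Phi_1\in\mathcal T$. Since $L\mathcal T\subset\mathcal T\subset\DD$, (\ref{sol}) shows that $\Phi\in C^\infty(\RR;\DD)$ and $\partial_t^n\Phi(0)\in\mathcal T$ for all $n$. So the $\phi_j$ belong to $C^\infty(\RR;L^2)$ and vanish to infinite order at $t=0$. Applying $v_2$ and $v_1$ to (\ref{eq}) and using (\ref{chain}), we get
\begin{equation}
\phi_1=-\tfrac14\Box\phi_2,\qquad\phi_0=\tfrac14\Box\phi_1=-\tfrac1{16}\Box^2\phi_2.
\label{casc}
\end{equation}

Suppose that $\phi_2=0$. By (\ref{casc}) and (\ref{bc}) all the $\phi_j$ vanish, so $\Phi\in C^\infty(\RR;L^2(\RR^3;{\bf h}^4))$. By Lemma \ref{lemsob}, $\Psi:=|Z|^{-\frac52}\Phi(t,\xx,|Z|)$ is then a free wave on the whole of $\RR^{1+9}$ that vanishes on $Z=0$. Its data $\Psi_0,\Psi_1\in C_0^\infty(\RR^9)$ are radial in $Z$. The even part of $\Psi$ in $t$, and the time derivative of its odd part, give
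$$
\int_{\RR^6}\cos\left(t\sqrt{|\xi|^2+|\zeta|^2}\right)\hat\Psi_j(\xi,\zeta)\,d\zeta=0,\qquad t\in\RR,\;\xi\in\RR^3,\;j=0,1.
$$
In the variable $\tau=\sqrt{|\xi|^2+|\zeta|^2}$, this says that the integrable function ${\bf 1}_{\{\tau>|\xi|\}}\tau(\tau^2-|\xi|^2)^2\hat\Psi_j$ has a zero cosine transform. Hence the data are zero.

Suppose now that $\Phi_\alpha=\Phi_{\alpha'}$ with $\alpha\neq\alpha'$. Subtracting the two constraints and using (\ref{casc}), we get $p(\Box)\phi_2=0$ for a non-zero polynomial $p$. After a Fourier transform in $\xx$, this is a linear differential equation in $t$ with a constant leading coefficient and zero initial data. So $\phi_2=0$, and the data are zero again. This proves (3).
\fin

We close by showing that the three corrections announced in the introduction are necessary. These comments play no role in the proof above.

In \cite{bach}, equation (\ref{mass}) appears with $0$ on the right, because the constant $\gamma-\frac34-\log2$ in the series of $K_2$ is dropped from $v_{-1}$ in the proof of Proposition 3.2 there. For the admissible triple $\alpha=(-4,1,0)$, the number $x=1$ solves the printed equation. But $H(\frac14)=\gamma-\frac34-\log2\neq0$, so $\sqrt zK_2(z)$ violates the boundary condition. The same omission is the source of the claim that $A$ can be non-negative. The other two corrections are justified by the following result.

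\begin{Proposition}
\label{sharp}
Let $\alpha$ be admissible.

{\rm(a)} For no $\nu_1<\nu_2<0$ is (\ref{ener}) equivalent to $\Vert\Phi_0\Vert^2_{\HH_1}+\Vert\Phi_1\Vert^2_{\HH_0}$ on $\mathcal T\oplus\mathcal T$.

{\rm(b)} There are exponentially growing solutions, and no conserved energy is positive definite on $\HH_1\oplus\HH_0$.

{\rm(c)} The only conserved energy given on $\mathcal T\oplus\mathcal T$ by (\ref{ener}) is $\EE^R$. If it is non-negative, it vanishes on non-zero data of arbitrarily high frequency. Thus (5) and (7) require two different energies.
\end{Proposition}

{\it Proof of Proposition \ref{sharp}.} For (a), take $\Phi_1=0$ and $\Phi_0=n^{-2}f(\xx/n,z/n)$ with $0\neq f\in\mathcal T$. The $L^2$ norm of $\Phi_0$ does not depend on $n$, while (\ref{ener}) is $O(n^{-2})$.

For (b), let $\hat\phi(t,\xi):={\bf 1}_{\{|\xi|\leq\kappa/2\}}\exp(t\sqrt{\kappa^2-|\xi|^2})$. The solution $\phi w_0$ grows exponentially as $t\to+\infty$. Its Cauchy data tend to $0$ in $\HH_1\oplus\HH_0$ as $t\to-\infty$, so every conserved energy vanishes on it.

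For (c), let $G(\Phi_0,\Phi_1):=(\Phi_1,-L\Phi_0)$ with domain $\DD\oplus\HH_1$. We first show that a closed subspace $N$ of $\HH_1\oplus\HH_0$ is the whole space as soon as
\begin{equation}
\mathcal T\oplus\mathcal T\subset N,\qquad G(N\cap Dom(G))\subset N.
\label{inv}
\end{equation}
Let $f$ range over $C_0^\infty(\RR^3)$. By Lemma \ref{lemsob}, $N$ contains $fX^3\oplus fX^2$, and in particular $(0,fe_0)$. Assume that $(0,fe_j)\in N$ for all $f$, where $0\leq j\leq2$. Applying $G$ gives $(fe_j,0)\in N$. Applying $G$ to $(f(e_j-\alpha_je_{-1}),0)\in N\cap Dom(G)$ then gives $(0,fP_2e_j)\in N$, hence $(0,fe_{j+1})\in N$ if $j\leq1$, by (\ref{chain}). So $N$ contains all the $f\hh_1\oplus f\hh_0$, and these span a dense subspace.

Now let $D$ be the sesquilinear form of a conserved energy that vanishes on $\mathcal T\oplus\mathcal T$. Conservation gives $D(GU,U')=-D(U,GU')$ on $Dom(G)$. Since $G$ preserves $\mathcal T\oplus\mathcal T$, the space $\{U;\;D(U,\mathcal T\oplus\mathcal T)=0\}$ satisfies (\ref{inv}), so it is the whole space. The kernel of $D$ therefore contains $\mathcal T\oplus\mathcal T$. As $Dom(G)$ is dense, this kernel also satisfies (\ref{inv}), and $D=0$. This proves the uniqueness. Finally, for $\psi=w_0$ and $m=\kappa$, the integral in (\ref{mode}) takes both signs. So $\EE^R\geq0$ forces $\rho(\mu_0)=0$, and then $\EE^R$ vanishes on all the modes $\phi w_0$.
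\fin

\end{document}
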